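\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{geometry}
\usepackage[pdfpagemode=UseNone,pdfstartview=FitH]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Wp}{W^{1,\,p}_0(\Omega)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newenvironment{enumroman}{\begin{enumerate}
\renewcommand{\labelenumi}{$(\roman{enumi})$}}{\end{enumerate}}

\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{proposition}[corollary]{Proposition}
\newtheorem{theorem}[corollary]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[corollary]{Remark}

\numberwithin{equation}{section}

\title{\bf Sharp exponents in the Brezis-Nirenberg problem for the $(p,q)$-Laplacian}
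\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the exact range of subcritical exponents for which the Brezis-Nirenberg problem for the $(p,q)$-Laplacian in a strictly star-shaped domain has a positive solution for every value of the parameter. When $q \ge p - 1 + p/N$, the same range is exact for nontrivial solutions of any sign. When $q < N(p-1)/(N-1)$ and $N \ge 4$ it is not: in a ball we obtain infinitely many sign-changing solutions in a strictly larger range, which is optimal for bounded families of solutions.
\end{abstract}

\section{Introduction}

We study the problem
\begin{equation} \label{model}
\left\{\begin{aligned}
- \Delta_p\, u - \Delta_q\, u & = b\, |u|^{s-2}\, u + |u|^{p^\ast - 2}\, u && \text{in } \Omega\\[5pt]
u & = 0 && \text{on } \partial \Omega
\end{aligned}\right.
\end{equation}
in a bounded domain $\Omega \subset \R^N$, with $1 < q < p < N$, $p^\ast = Np/(N-p)$, $1 < s < p^\ast$, and $b > 0$. A basic question, going back to Brezis and Nirenberg \cite{BN} for the Laplacian, is for which $s$ there is a solution regardless of the size of $b$. Li and Zhang \cite{LZ} treated $s < q$ with $b$ small, Yin and Yang \cite{YY} treated $s > p$ with $b$ large, and Candito et al.\ \cite{CMP} treated $s = p$. The strongest answer known to us is due to Ho, Perera, and Sim \cite{HPS}. Set
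\[
s_0 = \frac{N^2 (p-1)}{(N-1)(N-p)} = p^\ast - \frac{N}{N-1}, \qquad s_1 = \frac{Nq}{N-p}, \qquad s_\ast = \max \set{s_0,s_1}.
\]
They proved that \eqref{model} has a nontrivial solution for all $b > 0$ if $s_\ast < s < p^\ast$. They also proved nonexistence in star-shaped domains for $s = q$ and small $b$. Colasuonno and Perera \cite{CP} obtained the same existence range for double phase problems, and their nonexistence results for $s > q$ and $b > 0$ concern solutions of small norm. The interval $q < s \le s_\ast$, which is never empty, appears to have remained open for small $b$.

Our first result settles the question for positive solutions. It includes the endpoint $s = s_\ast$ and places no restriction on the energy.

\begin{theorem} \label{A}
Let $\Omega$ be strictly star-shaped with $C^2$-boundary and let $1 < s < p^\ast$. Then problem \eqref{model} has a positive weak solution for all $b > 0$ if and only if $s > s_\ast$. Moreover, there is $b_0 = b_0(\Omega,p,q) > 0$ such that it has no positive weak solution when $q \le s \le s_\ast$ and $b \le b_0$. If $q \ge N(p-1)/(N-1)$, the word ``strictly'' can be omitted.
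\end{theorem}

If sign-changing solutions are admitted, the answer depends on $q$. For $q$ close to $p$ the threshold is the same.

\begin{theorem} \label{B}
Let $\Omega$ be star-shaped with $C^2$-boundary, $q \ge p - 1 + p/N$, and $q \le s < p^\ast$. Then problem \eqref{model} has a nontrivial weak solution for all $b > 0$ if and only if $s > s_\ast$.
\end{theorem}

On the other hand, in symmetric domains the condition $s > s_0$ of \cite{HPS} can be dropped altogether.

\begin{theorem} \label{Cth}
Let $\Omega$ be a ball, $N \ge 4$, and $q \le s < p^\ast$.
\begin{enumroman}
\item If $s > s_1$, then problem \eqref{model} has infinitely many sign-changing weak solutions for all $b > 0$.
\item There is a family $(u_b)_{0 < b \le 1}$ of nontrivial weak solutions that is bounded in $\Wp$ if and only if $s > s_1$.
\end{enumroman}
\end{theorem}

Note that $s_1 < s_0$ exactly when $q$ is less than
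\[
q_0 = \frac{N(p-1)}{N-1}.
\]
For such $q$, for $s_1 < s \le s_0$, and for small $b$, the problem in a ball of dimension $N \ge 4$ therefore has infinitely many solutions, and every nontrivial solution changes sign. For example, this happens when $N = 4$, $p = 2$, $q = 6/5$, and $12/5 < s \le 8/3$.

The nonexistence results rest on new a priori estimates (Theorem \ref{apriori}), which bound $\int_\Omega |u|^{s_\ast}\, dx$ \emph{linearly} by the terms in the Poho\v{z}aev identity. The estimate at the exponent $s_0$ is a localized, quasilinear version of an argument of Brezis and Nirenberg \cite{BN} in dimension three, where the boundary term is used to control $\int_\Omega |\Delta u|\, dx$. The existence result uses the equivariant entire solutions of Clapp and Lopez Rios \cite{CL}, which we show can be made to decay as fast as any prescribed power. For the Laplacian, rotational symmetry was used to obtain infinitely many solutions by Fortunato and Jannelli \cite{FJ}, and sign-changing bubbles with improved decay were used by Sun, Wei, and Yang \cite{SWY} in the three-dimensional ball. Further background on $(p,q)$-Laplacian problems can be found in \cite{MM}.

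\section{Statement of results}

We work with the more general problem
\begin{equation} \label{gen}
\left\{\begin{aligned}
- \Delta_p\, u - \Delta_q\, u & = f(x,u) + |u|^{p^\ast - 2}\, u && \text{in } \Omega\\[5pt]
u & = 0 && \text{on } \partial \Omega,
\end{aligned}\right.
\end{equation}
where $1 < q < p < N$ throughout. Write $A(\xi) = |\xi|^{p-2}\, \xi + |\xi|^{q-2}\, \xi$, $F(x,t) = \int_0^t f(x,\tau)\, d\tau$, and $\norm{u}^p = \int_\Omega |\nabla u|^p\, dx$. By a weak solution we mean a critical point in $\Wp$ of
\[
E(u) = \int_\Omega \left(\frac{1}{p}\, |\nabla u|^p + \frac{1}{q}\, |\nabla u|^q - F(x,u) - \frac{1}{p^\ast}\, |u|^{p^\ast}\right) dx.
\]
A domain with $C^2$-boundary and exterior unit normal $n$ is called star-shaped if $(x - x_0) \cdot n \ge 0$ on $\partial \Omega$ for some $x_0$, and strictly star-shaped if this inequality is strict. Every convex domain with $C^2$-boundary is strictly star-shaped.

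We begin with nonexistence. In the next three statements, $f = f(t)$ is continuous and independent of $x$.

\begin{theorem} \label{nonex}
Let $\Omega$ be star-shaped with $C^2$-boundary. There is $b_0 = b_0(\Omega,p,q) > 0$ such that the following hold whenever
\begin{equation} \label{small}
0 \le t f(t) \le b_0\, \big(|t|^q + |t|^{s_\ast}\big) \quad \text{for all } t \in \R.
\end{equation}
\begin{enumroman}
\item If $q \ge q_0$ or $\Omega$ is strictly star-shaped, then problem \eqref{gen} has no nontrivial nonnegative weak solution.
\item If $q \ge p - 1 + p/N$, then problem \eqref{gen} has no nontrivial weak solution.
\end{enumroman}
\end{theorem}

The condition $q \ge p - 1 + p/N$ is equivalent to $s_1 \ge p^\ast - 1$, and it implies $s_\ast = s_1$. It holds for every $q \in (1,p)$ when $p \le 2N/(N+1)$. Without this condition we have a lower bound for the norm.

\begin{proposition} \label{large}
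Let $\Omega$ be star-shaped with $C^2$-boundary and assume that $0 \le t f(t) \le b\, (|t|^q + |t|^{s_1})$ for all $t$. Then every nontrivial weak solution of problem \eqref{gen} satisfies $b\, \big(1 + \norm{u}^{pq/(N-p)}\big) \ge c$, where $c = c(\Omega,p,q) > 0$.
\end{proposition}

Theorem \ref{nonex} will be deduced from the following estimates, in which $\Omega$ need not be star-shaped.

\begin{theorem} \label{apriori}
Let $\Omega$ have $C^2$-boundary and assume that $0 \le t f(t) \le |t|^q + |t|^{p^\ast}$ for all $t$. There is $C = C(\Omega,p,q)$ such that every weak solution $u$ of problem \eqref{gen} satisfies
\begin{enumroman}
\item $\displaystyle \int_\Omega u^{s_0}\, dx \le C \left(\int_\Omega |\nabla u|^q\, dx + \int_{\partial \Omega} |\nabla u|^p\, dS\right)$ if $u \ge 0$ and $q \le q_0$,
\item $\displaystyle \int_\Omega u^{s_1}\, dx \le C \int_\Omega |\nabla u|^q\, dx$ if $u \ge 0$ and $q > p - 1$,
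\item $\displaystyle \int_\Omega |u|^{s_1}\, dx \le C \int_\Omega |\nabla u|^q\, dx$ if $q \ge p - 1 + p/N$.
\end{enumroman}
\end{theorem}

Theorem \ref{nonex} also has a consequence in arbitrary domains. For the model problem with $q < s < p^\ast$, let
\[
c(\Omega,b) = \inf_\gamma\, \max_{0 \le t \le 1}\, E(\gamma(t)) > 0
\]
be the mountain pass level, where $\gamma$ runs over the paths in $\Wp$ with $\gamma(0) = 0$ and $E(\gamma(1)) < 0$. Let $c^\ast = S^{N/p}/N$, where $S$ is the best Sobolev constant. The existence proof in \cite{HPS} consists in showing that $c(\Omega,b) < c^\ast$.

\begin{corollary} \label{level}
Let $\Omega$ be any bounded domain and $q < s < p^\ast$. Then $c(\Omega,b) < c^\ast$ for all $b > 0$ if and only if $s > s_\ast$.
\end{corollary}

\begin{remark}
A dilation transforms \eqref{model} with $\nu\, \Delta_q$ in place of $\Delta_q$ into \eqref{model} on a dilated domain, with $b$ multiplied by a power of $\nu$. So in a star-shaped $C^2$-domain with $q \ge p - 1 + p/N$ and $q < s \le s_1$, that problem has no nontrivial solution for fixed $\nu > 0$ and small $b$. Hence the number $\nu_0$ in \cite[Theorem 1.2]{HPS} must be allowed to depend on $b$, as it does in the proof given there.
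\end{remark}

We turn to existence. Let $N \ge 4$ and write $x = (z_1,z_2,y) \in \C \times \C \times \R^{N-4}$. We assume that $0 \in \Omega$, that $f$ is a Carath\'eodory function that is odd in $t$, and that
\begin{equation} \label{sym}
\Omega \text{ and } f(\cdot,t) \text{ are invariant under } (z_1,z_2,y) \mapsto (e^{i \theta_1} z_1,e^{i \theta_2} z_2,y), \quad \theta_1, \theta_2 \in \R.
\end{equation}
The remaining hypotheses are those of \cite[Theorem 2.1]{HPS}. Denoting by $\lambda_1$ and $\mu_1$ the first Dirichlet eigenvalues of $- \Delta_p$ and $- \Delta_q$, we require
\begin{align}
& |f(x,t)| \le a_1\, |t|^{m-1} + a_2 && \text{for } x \in \Omega,\ t \in \R, \label{f1}\\
& F(x,t) \le \frac{\lambda}{p}\, |t|^p + \frac{\mu_1}{q}\, |t|^q && \text{for } x \in \Omega,\ |t| < \delta, \label{f2}\\
& F(x,t) \ge b\, |t|^s && \text{for } x \in B_\rho(0) \subset \Omega,\ t \in \R, \label{f3}
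\end{align}
with $m \in (p,p^\ast)$, $\lambda \in (0,\lambda_1)$, and $a_1, a_2, \delta, b, \rho > 0$.

\begin{theorem} \label{exist}
Under these assumptions, if $s_1 < s < p^\ast$, then problem \eqref{gen} has infinitely many sign-changing weak solutions. One of them satisfies $\norm{u} \le C$, where $C$ depends only on $\Omega, p, q, m, a_1$, and $a_2$.
\end{theorem}

\begin{remark}
We leave three questions open. The first is whether star-shapedness suffices in Theorem \ref{A} when $q < q_0$. The second is whether, for $q < p - 1 + p/N$, $q < s \le s_1$, and arbitrarily small $b$, there can be sign-changing solutions in a star-shaped domain; by Proposition \ref{large}, their norms would tend to infinity as $b \to 0$. The third is whether Theorem \ref{exist} holds for $s_1 < s \le s_0$ without symmetry, or when $N \le 3$.
\end{remark}

\section{Preliminaries}

We write $a = (N-p)/p$ and $\kappa = N(p-1)/(N-p)$, and $\fint$ denotes an average. Functions on $\Omega$ are extended by zero. We will often use $|A(\xi)| \le 2\, (1 + |\xi|^{p-1})$.

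\subsection{Regularity and the Poho\v{z}aev identity} \label{reg}

Let $\Omega$ have $C^2$-boundary and let $f = f(t)$ be continuous with $|f(t)| \le C\, (1 + |t|^{p^\ast - 1})$. Every weak solution $u$ of \eqref{gen} is bounded (see \cite{HKWZ}) and hence belongs to $C^1(\overline{\Omega})$ (see \cite{Li}). In particular, its extension by zero is Lipschitz. If $u \ge 0$, $u \ne 0$, and $f(u) \ge 0$, then $u > 0$ in $\Omega$ by the strong maximum principle (see \cite{PS}).

Degiovanni, Musesti, and Squassina \cite{DMS} proved the Pucci-Serrin identity for $C^1(\overline{\Omega})$ solutions when the Lagrangian is $C^1$ and strictly convex in the gradient. In our case it reads
\begin{multline} \label{poh}
\left(\frac{1}{q} - \frac{1}{p}\right) \int_\Omega |\nabla u|^q\, dx + \frac{1}{N} \int_{\partial \Omega} \left[\frac{p-1}{p}\, |\nabla u|^p + \frac{q-1}{q}\, |\nabla u|^q\right] (x - x_0) \cdot n\, dS\\
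= \int_\Omega \left[F(u) - \frac{1}{p^\ast}\, u f(u)\right] dx.
\end{multline}
This is the identity of \cite[Theorem 2.8]{HPS}, without the assumption $u \in W^{2,\,p}(\Omega)$.

\subsection{A local estimate}

The next lemma uses the truncation method of B\'enilan et al.\ \cite{BBGGPV}. Its point is that no bound on $\mu$ is assumed.

\begin{lemma} \label{local}
Let $v$ be a Lipschitz function on $B_2$ and let $\mu, \sigma$ be finite nonnegative measures on $B_2$ such that
\[
\int_{B_2} A(\nabla v) \cdot \nabla \varphi\, dx = \int_{B_2} \varphi\, d\mu - \int_{B_2} \varphi\, d\sigma
\]
for all Lipschitz $\varphi$ with compact support in $B_2$. If $\int_{B_2} (|v| + |\nabla v|)\, dx + \sigma(B_2) \le L$, then
\[
\mu(B_1) \le C, \qquad \big|B_1 \cap \set{|v| > t}\big| \le C\, t^{- \kappa} \quad \text{for all } t > 0,
\]
where $C = C(N,p,L)$.
\end{lemma}

\begin{proof}
Put $X(\rho) = 1 + \int_{B_\rho} |\nabla v|^{p-1}\, dx$. For $1 \le \rho < R \le 7/4$, let $Y = (R - \rho)^{-p}\, X(R) \ge 1$ and take a cut-off function $\eta$ that equals $1$ on $B_\rho$, vanishes outside $B_R$, and satisfies $|\nabla \eta| \le 1/(R - \rho)$. The choice $\varphi = \eta^p$ gives
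\begin{equation} \label{l1}
\mu(B_\rho) \le \int \eta^p\, d\mu \le CY.
\end{equation}
Let $v_h = \max \set{-h,\min \set{v,h}}$ for $h > 0$. The choice $\varphi = \eta^p\, v_h$ and \eqref{l1} give
\begin{equation} \label{l2}
\int \eta^p\, |\nabla v_h|^p\, dx \le ChY.
\end{equation}
We have $\int_{B_R} |v|^{p-1}\, dx \le C X(R)$, by the H\"older inequality if $p \le 2$ and by the Poincar\'e inequality if $p > 2$. Since $|v_h|^p \le h\, |v|^{p-1}$, it follows that $\int |\nabla (\eta v_h)|^p\, dx \le ChY$. So the Sobolev inequality yields
\begin{equation} \label{l3}
\big|B_\rho \cap \set{|v| > h}\big| \le C h^{- p^\ast} (hY)^{N/(N-p)} = C\, Y^{N/(N-p)}\, h^{- \kappa}.
\end{equation}
In view of \eqref{l1} and \eqref{l3} with $\rho = 1$ and $R = 3/2$, it remains to show that $X(3/2) \le C$.

This is clear if $p \le 2$, so let $p > 2$. Combining \eqref{l2} and \eqref{l3} with $h = Y^{1/(N-1)}\, t^{(N-p)/(N-1)}$ gives
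\[
\big|B_\rho \cap \set{|\nabla v| > t}\big| \le C\, Y^{N/(N-p)}\, h^{- \kappa} + ChY t^{-p} \le C\, Y^{N/(N-1)}\, t^{- q_0}.
\]
Since $q_0 > p - 1 > 1$, for every $T > 0$ we obtain
\[
\int_{B_\rho} |\nabla v|^{p-1}\, dx \le L\, T^{p-2} + C\, Y^{N/(N-1)}\, T^{p - 1 - q_0}.
\]
Choosing $T^{q_0 - 1} = Y^{N/(N-1)}$, we get $X(\rho) \le C Y^\theta$ with $\theta = N(p-2)/(N(p-2) + 1) < 1$. By Young's inequality,
\[
X(\rho) \le \frac{1}{2}\, X(R) + C\, (R - \rho)^{- p \theta/(1 - \theta)} \quad \text{for } 1 \le \rho < R \le \frac{7}{4}.
\]
As $X$ is bounded, the standard iteration lemma \cite[Lemma 6.1]{Gi} gives $X(3/2) \le C$.
\end{proof}

\subsection{A compactness result}

In this subsection and the next, the hypotheses of Theorem \ref{exist} are in force. For an integer $k \ge 1$, let $G_k$ be the compact group of isometries
\[
g(z_1,z_2,y) = \big(e^{i (\theta + j \pi/k)} z_1,e^{i \theta} z_2,y\big), \quad \theta \in \R,\ j \in \Z,
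\]
and set $\chi(g) = (-1)^j$. This is well defined because $g$ determines $j$ modulo $2k$. We call $u$ $k$-equivariant if $u \circ g = \chi(g)\, u$ for all $g \in G_k$. A nonzero $k$-equivariant function changes sign. Let $X_k$ be the closed subspace of $k$-equivariant functions in $\Wp$, and let
\[
S_k = \inf\, \frac{\int_{\R^N} |\nabla u|^p\, dx}{\big(\int_{\R^N} |u|^{p^\ast} dx\big)^{p/p^\ast}}, \qquad c_k^\ast = \frac{1}{N}\, S_k^{N/p},
\]
where the infimum is over the nonzero $k$-equivariant $u \in D^{1,\,p}(\R^N)$. The following is an equivariant form of \cite[Proposition 3.1]{HPS}.

\begin{proposition} \label{compact}
Let $(u_j) \subset X_k$ be a Palais-Smale sequence of $E|_{X_k}$ at a level $c \in (0,c_k^\ast)$. Then a subsequence converges weakly to a nontrivial weak solution $u \in X_k$ of problem \eqref{gen}, and $\norm{u} \le C(k,\Omega,p,q,m,a_1,a_2)$.
\end{proposition}

\begin{proof}
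The projection $Pv = \int_{G_k} \chi(g)\, v \circ g\, dg$ onto $X_k$, where $dg$ is the normalized Haar measure, has norm at most one. By \eqref{sym} and the oddness of $f$, $E'(u_j)\, v = E'(u_j)\, Pv$. So $E'(u_j) \to 0$ in the dual of $\Wp$. For fixed $\vartheta \in (p,p^\ast)$, \eqref{f1} gives
\[
\left(\frac{1}{p} - \frac{1}{\vartheta}\right) \norm{u_j}^p - C \le E(u_j) - \frac{1}{\vartheta}\, E'(u_j)\, u_j \le c_k^\ast + o(1)\, (1 + \norm{u_j}).
\]
Hence a subsequence converges weakly to some $u \in X_k$ obeying the stated bound. Along a further subsequence $\nabla u_j \to \nabla u$ a.e.\ by the theorem of Boccardo and Murat \cite{BM}, so $E'(u) = 0$.

If $u = 0$, the integrals involving $f$ and $F$ tend to zero, and therefore
\begin{gather*}
\norm{u_j}^p \le \int_\Omega |u_j|^{p^\ast} dx + o(1) \le S_k^{- p^\ast/p} \norm{u_j}^{p^\ast} + o(1),\\
c = \frac{1}{N} \norm{u_j}^p + \left(\frac{1}{q} - \frac{1}{p^\ast}\right) \int_\Omega |\nabla u_j|^q\, dx + o(1).
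\end{gather*}
Since $c > 0$, the second relation keeps $\norm{u_j}$ away from zero. Then the first gives $\norm{u_j}^p \ge S_k^{N/p} + o(1)$, and the second gives $c \ge c_k^\ast$, which is excluded.
\end{proof}

\subsection{Some estimates for equivariant bubbles}

Every $G_k$-orbit is either a single point or has positive dimension, $\chi$ is surjective, and points with $z_1 z_2 \ne 0$ have trivial isotropy. Under these three conditions, Clapp and Lopez Rios \cite[Theorem 3.1]{CL} proved that the least equivariant energy for the critical $p$-Laplace equation in $\R^N$ is attained. That is, there is a $k$-equivariant $W \in D^{1,\,p}(\R^N)$ with
\begin{equation} \label{W}
- \Delta_p\, W = |W|^{p^\ast - 2}\, W \text{ in } \R^N, \qquad \int_{\R^N} |\nabla W|^p\, dx = \int_{\R^N} |W|^{p^\ast} dx = S_k^{N/p}.
\end{equation}
Let $A_R = B_{2R}(0) \setminus B_R(0)$. Rotating $z_1$ through the angle $\pi/k$ changes the sign of $W$, preserves $A_R$, and moves each point of $A_R$ along an arc of length at most $2 \pi R/k$. So Minkowski's inequality gives
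\begin{equation} \label{ang}
\norm{W}_{L^t(A_R)} \le \frac{\pi R}{k}\, \norm{\nabla W}_{L^t(A_R)} \quad \text{for } 1 \le t \le p.
\end{equation}

\begin{lemma} \label{decay}
If $\tau > 0$ and $k \ge 2^{\tau + 1}\, \pi p$, then
\[
\int_{|x| > R} \big(|\nabla W|^p + |W|^{p^\ast}\big)\, dx = O(R^{- \tau}) \quad \text{as } R \to \infty.
\]
\end{lemma}

\begin{proof}
Let $T(R) = \int_{|x| > R} |\nabla W|^p\, dx$ and $\psi_R(x) = \min \set{1,(|x|/R - 1)^+}$. By \eqref{ang} and the Sobolev inequality,
\begin{equation} \label{d1}
\left(\int_{\R^N} |\psi_R W|^{p^\ast} dx\right)^{p/p^\ast} \le C\, T(R).
\end{equation}
Testing \eqref{W} with $\psi_R^p\, W$ and using the H\"older inequality, \eqref{ang}, and \eqref{d1}, we get
\begin{align*}
T(2R) & \le \frac{p}{R} \int_{A_R} |\nabla W|^{p-1}\, |W|\, dx + \int_{\R^N} \psi_R^p\, |W|^{p^\ast} dx\\
& \le \left[\frac{\pi p}{k} + C \left(\int_{|x| > R} |W|^{p^\ast} dx\right)^{p/N}\right] T(R).
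\end{align*}
The bracket is at most $2^{- \tau}$ for large $R$, so $T(R) = O(R^{- \tau})$. The bound for $|W|^{p^\ast}$ now follows from \eqref{d1}.
\end{proof}

From now on $\tau = N(p-1)$ and $k \ge k_0 := 2^{\tau + 1}\, \pi p$. With $\rho$ as in \eqref{f3}, put
\[
w_\eps(x) = \eps^{-a}\, \big[(1 - \psi_R)\, W\big](x/\eps), \qquad R = \frac{\rho}{3 \eps}.
\]
Then $w_\eps \in X_k$ is supported in $B_\rho(0)$.

\begin{proposition} \label{below}
If $s_1 < s < p^\ast$, then $\max_{t \ge 0} E(t w_\eps) < c_k^\ast$ for all small $\eps > 0$.
\end{proposition}

\begin{proof}
By Lemma \ref{decay} and the H\"older inequality,
\[
\int_{A_R} |\nabla W|^q\, dx \le C R^{[N(p-q) - \tau q]/p} = C R^{-N(q-1)}
\]
for large $R$. Summing over dyadic annuli shows that $\nabla W \in L^q(\R^N)$. Using \eqref{ang} to estimate the terms containing $\nabla \psi_R$, we obtain, for small $\eps$,
\begin{align*}
& \int_\Omega |\nabla w_\eps|^p\, dx \le S_k^{N/p} + C \eps^\tau, && \int_\Omega |w_\eps|^{p^\ast} dx \ge S_k^{N/p} - C \eps^\tau,\\
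& \int_\Omega |\nabla w_\eps|^q\, dx \le C \eps^{N - a s_1}, && \int_\Omega |w_\eps|^s\, dx \ge c\, \eps^{N - as},
\end{align*}
where $C, c > 0$ do not depend on $\eps$. Here $N - a s_1 = N(p-q)/p < \tau$. So \eqref{f3} gives
\[
E(t w_\eps) \le \left(\frac{t^p}{p} - \frac{t^{p^\ast}}{p^\ast}\right) S_k^{N/p} + C\, (t^q + t^{p^\ast})\, \eps^{N - a s_1} - c\, b\, t^s\, \eps^{N - as}.
\]
There are $0 < t_1 < t_2$, independent of small $\eps$, such that the right-hand side is at most $c_k^\ast/2$ for $t \notin [t_1,t_2]$. For $t \in [t_1,t_2]$ it is at most $c_k^\ast + C \eps^{N - a s_1} - c\, b\, t_1^s\, \eps^{N - as}$, and this is less than $c_k^\ast$ for small $\eps$ because $s > s_1$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{apriori}}

In this subsection, constants depend only on $\Omega$, $p$, and $q$. Let $u \ne 0$ be a weak solution, and write
\[
h = f(u) + |u|^{p^\ast - 2}\, u, \qquad \ell = \diam \Omega, \qquad d(x) = \dist(x,\R^N \setminus \Omega).
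\]
Thus $h$ has the sign of $u$, and
\begin{equation} \label{h}
|u|^{p^\ast - 1} \le |h| \le |u|^{q-1} + 2\, |u|^{p^\ast - 1}.
\end{equation}

\begin{proof}[Proof of $(i)$]
Since $u \ge 0$, we have $A(\nabla u) \cdot n = - |A(\nabla u)|$ on $\partial \Omega$. Testing the equation with $\varphi \min \set{1,d/\eps}$ and letting $\eps \to 0$ shows that
\begin{equation} \label{ext}
\int_{\R^N} A(\nabla u) \cdot \nabla \varphi\, dx = \int_\Omega h\, \varphi\, dx - \int_{\partial \Omega} |A(\nabla u)|\, \varphi\, dS
\end{equation}
for every Lipschitz $\varphi$ on $\R^N$. Define a finite measure $\omega$ and a stopping radius $r(x)$, $x \in \Omega$, by
\begin{gather*}
\omega(B) = \int_{B \cap \Omega} |\nabla u|^q\, dx + \int_{B \cap \partial \Omega} |\nabla u|^p\, dS,\\
r(x) = \sup \set{r \ge 0 : \omega(B_r(x)) \ge r^N}.
\end{gather*}
In Steps 1 and 2 we fix $x \in \Omega$, and all balls are centered at $x$.

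\medskip
\emph{Step 1. There is a constant $K$ such that, for all $\rho > r(x)$,}
\begin{equation} \label{s1}
\fint_{B_\rho} |\nabla u| \le K, \qquad \fint_{B_\rho} u \le K, \qquad \int_{B_\rho \cap \partial \Omega} |A(\nabla u)|\, dS \le K \rho^{N-1}.
\end{equation}
The first bound follows from $\omega(B_\rho) < \rho^N$ and the H\"older inequality. If $\rho \ge \ell$, the second follows from the first and the Poincar\'e inequality in $\Omega$. If $\rho < \ell$, it follows by integrating $\big|\frac{d}{dt} \fint_{B_t} u\big| \le \fint_{B_t} |\nabla u| \le C$ over $\rho < t < \ell$. Finally, the area $H$ of $B_\rho \cap \partial \Omega$ satisfies $H \le C \min \set{\rho^{N-1},1} \le C \rho^{N-p}$, so
\[
\int_{B_\rho \cap \partial \Omega} |A(\nabla u)|\, dS \le 2H + 2 H^{1/p}\, \omega(B_\rho)^{(p-1)/p} \le C \rho^{N-1}.
\]

\emph{Step 2. For all $\rho > r(x)$,}
\begin{equation} \label{s2}
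\int_{B_\rho} u^{s_0} \le C \rho^N.
\end{equation}
Let $\bar u = \fint_{B_{2 \rho}} u$ and $v(\xi) = (u(x + \rho \xi) - \bar u)/\rho$ for $|\xi| < 2$. By \eqref{ext}, $v$ satisfies the equation of Lemma \ref{local}, where $\mu$ and $\sigma$ are the images of $\rho^{1-N}\, h\, dx$ and $\rho^{1-N}\, |A(\nabla u)|\, dS$ under the change of variables. By \eqref{s1} on $B_{2 \rho}$ and the Poincar\'e inequality, the lemma applies with $L$ depending only on $\Omega$, $p$, and $q$. Together with \eqref{h} and $\bar u \le K$, it gives
\[
\int_{B_\rho} u^{p^\ast - 1} \le C \rho^{N-1}, \qquad \big|B_\rho \cap \set{u > t}\big| \le C \rho^{N + \kappa}\, t^{- \kappa} \quad \text{for } t \ge 2K.
\]
We bound the distribution function of $u$ on $B_\rho$ by $|B_\rho|$ for $t < 2K$. For $t \ge 2K$ we use the second estimate when $t \le T$ and the first when $t > T$. This gives
\[
\int_{B_\rho} u^{s_0} \le C \rho^N + C \rho^{N + \kappa} \int_0^T t^{s_0 - \kappa - 1}\, dt + C \rho^{N-1} \int_T^\infty t^{s_0 - p^\ast} dt.
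\]
Since $s_0 - \kappa = \kappa/(N-1)$ and $s_0 - p^\ast + 1 = -1/(N-1)$, the choice $T = \rho^{1-N}$ yields \eqref{s2}.

\medskip
\emph{Step 3.} If $u(x) > K$, then $r(x) > 0$ by \eqref{s1} and the continuity of $u$. So there is $r_x \in (r(x)/2,r(x)]$ with $\omega(B_{r_x}(x)) \ge r_x^N$. These radii are bounded. By Vitali's covering lemma, there are disjoint balls $B_{r_i}(x_i)$ of this kind such that the balls $B_{5 r_i}(x_i)$ cover $\set{u > K}$. As $5 r_i > r(x_i)$, \eqref{s2} gives
\[
\int_{\set{u > K}} u^{s_0}\, dx \le C \sum_i r_i^N \le C \sum_i \omega(B_{r_i}(x_i)) \le C\, \omega(\R^N).
\]
On the other hand, $s_0 \ge s_1 > q$, so
\[
\int_{\set{u \le K}} u^{s_0}\, dx \le K^{s_0 - q} \int_\Omega u^q\, dx \le C \int_\Omega |\nabla u|^q\, dx. \qedhere
\]
\end{proof}

For the other two parts, let $\mathcal M$ be the centered Hardy-Littlewood maximal operator and put $M = \mathcal M(|\nabla u|)$, a bounded positive function. Integrating $\nabla u$ along segments gives
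\begin{equation} \label{m1}
\fint_{B_r(x)} |u - u(x)| \le r M(x).
\end{equation}
Since $\Omega$ is bounded with $C^2$-boundary,
\begin{equation} \label{dens}
|B_t(x') \setminus \Omega| \ge c\, t^N \quad \text{for all } x' \in \partial \Omega \text{ and } t > 0.
\end{equation}
So taking $r = 2\, d(x)$ in \eqref{m1} gives
\begin{equation} \label{m2}
|u(x)| \le C_0\, d(x)\, M(x) \le C M(x), \quad x \in \Omega.
\end{equation}

\begin{proof}[Proof of $(ii)$]
Let $\gamma = \max \set{1,p-1} < q$ and $M_\gamma = \mathcal M(|\nabla u|^\gamma)^{1/\gamma} \ge M$. By the maximal theorem in $L^{q/\gamma}$, it suffices to prove that $u(x) \le C M_\gamma(x)^{(N-p)/N}$ for $x \in \Omega$.

Put $r = M_\gamma(x)^{-p/N}$ and $w = r M_\gamma(x) = M_\gamma(x)^{(N-p)/N}$. If $M_\gamma(x) \le 1$ or $d(x) \le 2r$, then $u(x) \le Cw$ by \eqref{m2}. Otherwise, we test the equation with a cut-off function for $B_r(x) \subset B_{2r}(x)$ and get
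\[
\fint_{B_r(x)} u^{p^\ast - 1} \le \frac{C}{r} \fint_{B_{2r}(x)} \big(1 + |\nabla u|^{p-1}\big) \le C M_\gamma(x)^{p - 1 + p/N} = C w^{p^\ast - 1}.
\]
By this, \eqref{m1}, and Chebyshev's inequality, some $x' \in B_r(x)$ satisfies both $u(x') \le Cw$ and $|u(x') - u(x)| \le Cw$. Hence $u(x) \le Cw$.
\end{proof}

When $u$ changes sign, cut-off functions are of no use, because the positive and negative parts of $h$ may cancel. We construct instead a test function that behaves like $|u|^{s_1 - p^\ast} u$ wherever $u$ is large compared with $M^{(N-p)/N}$, and whose gradient is controlled by $M$ alone. The use of test functions adapted to the maximal function is in the spirit of Lewis \cite{Le}, and the splitting of the integrals below follows Hedberg \cite{He}.

\begin{proof}[Proof of $(iii)$]
Let $\alpha = s_1 - p^\ast + 1$ and $\beta = a \alpha$. By hypothesis $0 \le \alpha < 1$, so $0 \le \beta < a$. At each point set
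\[
r_1 = M^{-p/N}, \qquad w = r_1^{-a} = r_1 M = M^{(N-p)/N}.
\]
Then
\begin{equation} \label{alg}
w^{s_1} = M^q, \qquad r_1^{- \beta} = w^\alpha, \qquad r_1^{a - \beta} M = r_1^{- \beta - 1} = M^{q - p + 1}.
\end{equation}

\emph{Step 1. The test function.} Let $\eta(x) = c_N\, e^{-|x|}$ have integral one, let $\eta_r = r^{-N}\, \eta(\cdot/r)$, and let $\zeta_r = \min \set{1,(d/r - 1)^+}$. For $0 < r \le \ell$ define
\[
V_r(x) = r^a\, \zeta_r(x) \fint_{B_r(x)} u, \qquad Q_r = r^{a+1}\, \eta_r \ast |\nabla u|, \qquad H_r = \int_0^r \big(|V_t| + Q_t\big)\, \frac{dt}{t},
\]
and put
\[
\phi = \int_0^\ell r^{- \beta}\, V_r\, e^{- H_r}\, \frac{dr}{r}.
\]
By \eqref{m1}, and because $\eta$ is radially decreasing,
\begin{equation} \label{t1}
|V_r| \le r^a\, (|u| + rM), \qquad Q_r \le r^{a+1} M.
\end{equation}
We also have
\begin{equation} \label{t2}
|\nabla V_r| + |\nabla Q_r| \le \frac{C}{r}\, Q_r.
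\end{equation}
For $Q_r$ this follows from $|\nabla \eta_r| = \eta_r/r$. For $V_r$, note that $r^a \fint_{B_{4r}(x)} |\nabla u| \le C\, Q_r(x)/r$. Moreover, $|\nabla \zeta_r| \le 1/r$, and $\nabla \zeta_r = 0$ a.e.\ outside $\set{r < d < 2r}$. At points of this set, \eqref{dens} and the Poincar\'e inequality give $\fint_{B_r(x)} |u| \le Cr \fint_{B_{4r}(x)} |\nabla u|$. This proves \eqref{t2}.

Since $M$ is bounded, $V_r$, $Q_r$, $H_r$, and their gradients are $O(r^a)$ uniformly in $x$. As $\beta < a$, it follows that $\phi$ is Lipschitz and may be differentiated under the integral sign. It vanishes outside $\Omega$, so $\phi \in \Wp$. Finally, the definition of $H_r$ gives
\begin{equation} \label{t3}
\int_t^\ell \big(|V_r| + Q_r\big)\, e^{- H_r}\, \frac{dr}{r} \le e^{- H_t} \le 1 \quad \text{for } 0 < t \le \ell.
\end{equation}

\emph{Step 2. The gradient of $\phi$.} By \eqref{t2},
\[
|\nabla \phi| \le C \int_0^\ell r^{- \beta - 1}\, Q_r\, e^{- H_r}\, \frac{dr}{r} + C \int_0^\ell r^{- \beta}\, |V_r|\, e^{- H_r} \left(\int_0^r \frac{Q_t}{t}\, \frac{dt}{t}\right) \frac{dr}{r}.
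\]
In the second term we use $r^{- \beta} \le t^{- \beta}$, change the order of integration, and apply \eqref{t3}. This shows that it is bounded by a multiple of the first term. By \eqref{t1}, the first term is at most $CM$. Alternatively, we may use \eqref{t1} for $r \le r_1$ and \eqref{t3} for $r > r_1$ to bound it by $C\, (r_1^{a - \beta} M + r_1^{- \beta - 1})$. In view of \eqref{alg}, we conclude that $|\nabla \phi| \le C \min \set{M,M^{q-p+1}}$. Since $|\nabla u| \le M$,
\begin{equation} \label{t4}
|A(\nabla u) \cdot \nabla \phi| \le \big(M^{p-1} + M^{q-1}\big)\, |\nabla \phi| \le C M^q \quad \text{a.e.\ in } \Omega.
\end{equation}

\emph{Step 3. There are constants $\Lambda, c > 0$ such that $h \phi \ge c\, |u|^{s_1}$ on $\set{|u| > \Lambda w}$.} Take $\Lambda \ge \max \set{2,2 C_0}$. Since $\phi$ changes sign with $u$, we may consider a point where $u > \Lambda w$. There \eqref{m2} gives $d \ge u/(C_0 M) > 2 r_1$. So for $r \le r_1$ we have $\zeta_r = 1$ and $rM \le w \le u/2$. By \eqref{m1} and \eqref{t1}, for such $r$,
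\[
\frac{1}{2}\, r^a u \le V_r \le \frac{3}{2}\, r^a u, \qquad Q_r \le \frac{1}{2}\, r^a u, \qquad \frac{1}{2a}\, r^a u \le H_r \le \frac{2}{a}\, r^a u.
\]
Let $r_0 = u^{-1/a} < r_1$. The integrand in $\phi$ is positive on $(0,r_1)$, $H_r \le 2/a$ on $(0,r_0)$, and $H_{r_1} \ge \Lambda/(2a)$. Using \eqref{t3} on $(r_1,\ell)$, we get
\[
\phi \ge \frac{e^{-2/a}}{2}\, u \int_0^{r_0} r^{a - \beta}\, \frac{dr}{r} - r_1^{- \beta}\, e^{- H_{r_1}} \ge \frac{e^{-2/a}}{2\, (a - \beta)}\, u^\alpha - e^{- \Lambda/(2a)}\, w^\alpha.
\]
Since $w^\alpha \le u^\alpha$, we can fix $\Lambda$ so large that $\phi \ge c\, u^\alpha$. The claim now follows from \eqref{h}.

\medskip
\emph{Step 4. Conclusion.} By \eqref{t1} and \eqref{m2}, $|\phi| \le CM$ in $\Omega$. On $\set{|u| \le \Lambda w}$, splitting the integral at $r_1$ as in Step 2 also gives
\[
|\phi| \le C\, r_1^{a - \beta}\, w + r_1^{- \beta} \le C w^\alpha.
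\]
So on this set $|u|^{s_1} \le C M^q$ and, by \eqref{h} and \eqref{m2},
\[
|h \phi| \le C\, |u|^{q-1} M + C\, |u|^{p^\ast - 1}\, w^\alpha \le C M^q.
\]
Together with Step 3, this shows that $c\, |u|^{s_1} \le h \phi + C M^q$ throughout $\Omega$. Testing the equation with $\phi$ and using \eqref{t4} and the maximal theorem, we obtain
\[
c \int_\Omega |u|^{s_1}\, dx \le \int_\Omega A(\nabla u) \cdot \nabla \phi\, dx + C \int_\Omega M^q\, dx \le C \int_\Omega |\nabla u|^q\, dx. \qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{nonex} and Proposition \ref{large}}

\begin{proof}[Proof of Theorem \ref{nonex}]
We take $b_0 \le 1/2$, so that \eqref{small} implies the hypothesis of Theorem \ref{apriori}. Let $u$ be a weak solution, assumed nonnegative in case $(i)$. Put $I = \int_\Omega |\nabla u|^q\, dx$, and add $\int_{\partial \Omega} |\nabla u|^p\, dS$ to $I$ if $\Omega$ is strictly star-shaped. Then \eqref{poh} and \eqref{small} give
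\[
I \le C \int_\Omega F(u)\, dx \le C b_0 \int_\Omega \big(|u|^q + |u|^{s_\ast}\big)\, dx.
\]
We have $\int_\Omega |u|^q\, dx \le CI$ by the Poincar\'e inequality, and $\int_\Omega |u|^{s_\ast}\, dx \le CI$ by Theorem \ref{apriori}. Indeed, in case $(i)$ we use part $(i)$ of that theorem if $q < q_0$, and part $(ii)$ if $q \ge q_0$, noting that $q_0 > p - 1$. In case $(ii)$ we use part $(iii)$. Thus $I \le C b_0 I$ with $C = C(\Omega,p,q)$. If $b_0 < 1/C$, then $I = 0$ and hence $u = 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
Let $q^\ast = Nq/(N-q)$. Since $(s_1 - q)\, N/q = p^\ast$, the H\"older and Sobolev inequalities give
\[
\int_\Omega |u|^{s_1}\, dx \le \left(\int_\Omega |u|^{q^\ast} dx\right)^{q/q^\ast} \left(\int_\Omega |u|^{p^\ast} dx\right)^{q/N} \le C \norm{u}^{pq/(N-p)} \int_\Omega |\nabla u|^q\, dx.
\]
So \eqref{poh} and the Poincar\'e inequality imply
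\[
\int_\Omega |\nabla u|^q\, dx \le Cb\, \big(1 + \norm{u}^{pq/(N-p)}\big) \int_\Omega |\nabla u|^q\, dx. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{exist}}

\begin{proof}[Proof of Theorem \ref{exist}]
Fix an integer $k \ge k_0$. By \eqref{f1} and \eqref{f2},
\[
E(u) \ge \frac{1}{p} \left(1 - \frac{\lambda}{\lambda_1}\right) \norm{u}^p - C \norm{u}^m - C \norm{u}^{p^\ast},
\]
while $E(t w_\eps) \to - \infty$ as $t \to \infty$. Hence $E|_{X_k}$ has a Palais-Smale sequence at its mountain pass level, and this level lies in $(0,c_k^\ast)$ by Proposition \ref{below}. Proposition \ref{compact} now gives a nontrivial, and therefore sign-changing, weak solution $u_k \in X_k$. For the least integer $k \ge k_0$, which depends only on $N$ and $p$, it also gives the asserted bound.

If $i < j$, rotating $z_1$ through the angle $\pi/2^i$ changes the sign of every function in $X_{2^i}$ and fixes every function in $X_{2^j}$. So $X_{2^i} \cap X_{2^j} = \set{0}$, and the solutions $u_{2^j}$ with $2^j \ge k_0$ are pairwise distinct.
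\end{proof}

\subsection{Proofs of Theorems \ref{A}--\ref{Cth} and Corollary \ref{level}}

Here $f(t) = b\, |t|^{s-2}\, t$. We use two results of \cite{HPS}, valid in any bounded domain. First, $c(\Omega,b) < c^\ast$ for all $b > 0$ if $s_\ast < s < p^\ast$ (see the proof of Theorem 2.1 there). Second, every Palais-Smale sequence of $E$ at a level in $(0,c^\ast)$ has a subsequence converging weakly to a nontrivial weak solution (Proposition 3.1 there).

\begin{lemma} \label{pos}
Let $\Omega$ have $C^2$-boundary.
\begin{enumroman}
\item If $q < s < p^\ast$ and $c(\Omega,b) < c^\ast$, then problem \eqref{model} has a positive weak solution.
\item If $1 < s < q$ and $b$ is sufficiently large, then it has no positive weak solution.
\end{enumroman}
\end{lemma}

\begin{proof}
$(i)$ Since $E(|u|) = E(u)$, the infimum defining $c(\Omega,b)$ is approached by paths of nonnegative functions. By the general minimax principle \cite[Theorem 2.8]{Wi}, there is a Palais-Smale sequence at this level whose distance to these paths tends to zero. Its nontrivial weak limit is a nonnegative solution, which is positive by Section \ref{reg}.

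$(ii)$ Let $\Phi(t) = t^{p-1} + t^{q-1}$. Given $\Lambda > 0$, we have $b\, t^{s-1} + t^{p^\ast - 1} \ge \Lambda\, \Phi(t)$ for all $t > 0$ once $b$ is large. Fix a nonzero $\eta \in C^\infty_0(\Omega)$ with $0 \le \eta \le 1$, and suppose that $u$ is a positive solution. Testing with $\eta^p/\Phi(u)$ and using $t\, \Phi'(t) \ge (q-1)\, \Phi(t)$ gives
\[
\Lambda \int_\Omega \eta^p\, dx \le \int_\Omega \eta^{p-1}\, \frac{\Phi(|\nabla u|)}{\Phi(u)} \left(p\, |\nabla \eta| - (q-1)\, \eta\, \frac{|\nabla u|}{u}\right) dx.
\]
Where the last integrand is positive, $\eta\, |\nabla u| \le Lu$ with $L = 1 + p \max |\nabla \eta|/(q-1)$, and hence $\eta^{p-1}\, \Phi(|\nabla u|) \le L^{p-1}\, \Phi(u)$. So $\Lambda \int_\Omega \eta^p\, dx \le p\, L^{p-1} \int_\Omega |\nabla \eta|\, dx$, which is false for large $\Lambda$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{A} and \ref{B}]
If $s > s_\ast$, there is a positive solution for all $b > 0$ by Lemma \ref{pos} $(i)$. If $q \le s \le s_\ast$ and $b \le b_0$, then \eqref{small} holds because $|t|^s \le |t|^q + |t|^{s_\ast}$, and Theorem \ref{nonex} applies. The remaining case $s < q$ of Theorem \ref{A} is covered by Lemma \ref{pos} $(ii)$.
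\end{proof}

\begin{proof}[Proof of Theorem \ref{Cth}]
We may center the ball at the origin. If $s > s_1$, then $s > q$ and the hypotheses of Theorem \ref{exist} hold, with $b/s$ in place of $b$ in \eqref{f3}. For $b \le 1$ we can take $a_1 = a_2 = 1$ and a fixed $m \in (\max \set{p,s},p^\ast)$. This proves $(i)$ and the existence of a bounded family. If $q \le s \le s_1$, Proposition \ref{large} shows that the norms of nontrivial solutions tend to infinity as $b \to 0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{level}]
Only the case $q < s \le s_\ast$ needs proof. Let $B$ be a ball containing $\Omega$ and let $b \le b_0(B,p,q)$. By Theorem \ref{A}, problem \eqref{model} has no positive solution in $B$, so $c(B,b) \ge c^\ast$ by Lemma \ref{pos} $(i)$. Extension by zero gives $c(\Omega,b) \ge c(B,b) \ge c^\ast$.
\end{proof}

\end{document}
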